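\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{[}{]}{;}{a}{,}{,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Flat}{\mathsf{Flat}}
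\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\from}{\colon}

\title{Homotopy Types of Moduli Spaces of Higher Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Atiyah--Bott formula for higher gauge theory. For a Lie
$n$-group whose homotopy groups have finitely many components and are
compact in degrees up to $n/2-1$, the moduli space of fake-flat
$n$-connections is homotopy equivalent to a union of components of a fibre
product of a topological mapping space with an ordinary moduli space of flat
connections. The components are those on which a sequence of real
Chern--Simons invariants vanishes. For $n\ge3$ the range is sharp: with one
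non-compact homotopy group inside it, any finite connected complex can occur
as a factor of a component of a fibre of the comparison map.
\end{abstract}

\tableofcontents

\section{Introduction}

The connections on a principal bundle form an affine space. The moduli stack
of all $G$-connections on a manifold $M$ therefore has the homotopy type of
$\Map(M,BG)$, which is the starting point of \citet{ab}. \citet{gohla} was led
to his mapping spaces of Gray-categories by the same question two dimensions
higher: what is the homotopy 3-type of the moduli space of 3-connections? The
algebra he introduced has been developed further by \citet{bl23,bl26}. Here we
take up the question itself, for $n$-connections with any $n\ge 2$ and for the
whole homotopy type.

The classical argument does not apply. The higher connections for which
\citet{sw} and \citet{fmp} construct holonomy are \emph{fake-flat}, meaning
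that all curvature forms except the top one vanish. This is a non-linear
system of differential equations, and a given bundle need not carry a
solution. A Lie $n$-group $\cG$ has an underlying Lie group
$\Gamma=\pi_0\cG$, and a fake-flat $\cG$-connection determines a flat
$\Gamma$-connection as well as a topological $\cG$-bundle. Writing $|\cX|$ for
the homotopy type of a smooth stack $\cX$, we get a comparison map
\begin{equation}\label{eq:c}
 c\from|\Conn_\cG(M)|\longrightarrow
 \cP_\cG(M):=|\Flat_\Gamma(M)|\times_{\Map(M,|B\Gamma|)}\Map(M,|B\cG|).
\end{equation}
The homotopy pullback on the right involves only the representations of
$\pi_1M$ in $\Gamma$ and ordinary homotopy theory.

Our main result is theorem \ref{thm:main}. Suppose that $\pi_k\cG$ has
finitely many components for $k\le n-2$ and is compact for $2k+2\le n$. Then
\emph{$c$ is an equivalence onto a union of components}, namely those on which
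certain invariants $\cs_1,\dots,\cs_{n-2}$ in the real cohomology of $M$
vanish. These invariants have no indeterminacy. For 3-connections the
hypothesis only says that $\Gamma$ is compact and that $\pi_1\cG$ has finitely
many components. If the identity component of $\Gamma$ is a torus the answer
is purely topological, by theorem \ref{thm:torus}.

Theorem \ref{thm:univ} shows what happens otherwise. For any $n\ge3$, a single
non-compact $\pi_k\cG$ with $2k+2\le n$ allows \emph{every finite connected
complex} to appear as a factor of a component of a fibre of $c$. This happens
already for 3-connections on the 3-torus. It also follows that on a closed
simply connected manifold the formula holds for all structure groups precisely
when the manifold is a rational homology sphere.

In section \ref{sec:stacks} we collect facts on homotopy types of stacks and
construct the classes $\cs_k$. In section \ref{sec:conn} we define the moduli
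stack and reduce its homotopy type, for arbitrary $\cG$, to that of a stack of
local systems. Section \ref{sec:coh} supplies vanishing theorems for compact
higher groups, and section \ref{sec:ab} uses them to prove the formula.
Section \ref{sec:univ} contains the universality theorem. In section
\ref{sec:three} we spell out the result for 2-crossed modules.

For abelian gerbes, moduli stacks of connections and their homotopy types were
studied by \citet{bs}. \citet{mp} consider combinatorial moduli of
2-connections, and \citet{bcmnp} describe flat 2-group bundles as
trivializations of Chern--Simons 2-gerbes. \citet{rezk} studies the
topological mapping space when $M$ is a 2-torus and $\cG$ is a central
extension of a torus. An intrinsic theory of fake-flat connections is given by
\citet{bmns}. Our lemma \ref{lem:poincare} is a version in families of the
higher Poincaré lemmas of \citet{voronov} and \citet{ds}; that fake-flat
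connections are locally abelian was observed by \citet{gastel} and \citet{ss}.
Lemma \ref{lem:rigid} extends the rigidity theorem of \citet{cs}. The
universality theorem is in the spirit of \citet{km}, and uses the idea of
\citet{sullivan} that maps into real homotopy types solve polynomial
equations.

We work with differential forms throughout, and neither use nor prove a
comparison with holonomy functors. Homotopy types are formed from smooth
families. This applies also to the classical factor $|\Flat_\Gamma(M)|$, about
which we prove nothing new.

\section{Homotopy Types of Stacks}\label{sec:stacks}

\subsection{Basic Properties}

A \textbf{stack} is a sheaf of spaces on the site of smooth manifolds. Stacks
form an $\infty$-topos \citep{htt}, and all limits and colimits are meant in
the homotopical sense. Every stack is a colimit of Cartesian spaces $\R^d$. We
identify a Lie group with its sheaf of smooth maps, and write $\cO$ and
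$\Omega^1$ for the sheaves of smooth functions and of 1-forms.

We regard spaces as constant stacks. This inclusion is fully faithful and
preserves limits and colimits. It has a left adjoint $\cX\mapsto|\cX|$, the
\textbf{homotopy type}, which preserves finite products and has its usual
meaning on manifolds; see \citep{dcct,bunk}. Concretely, $|\cX|$ is the smooth
singular complex of $\cX$. A map of spaces is an \textbf{inclusion of
components} if it is an equivalence onto a union of path components.

\begin{lem}\label{lem:shape}
\begin{enumerate}
\item If $S'\to S$ is a map of spaces and $\cX$ is a stack over $S$, then
$|\cX\times_SS'|\simeq|\cX|\times_SS'$.
\item Let $\cY\to\cZ$ be a map of stacks such that $|U\times_\cZ\cY|$ is
contractible for every Cartesian space $U$ over $\cZ$. Then
$|\cY|\simeq|\cZ|$.
\item If $\cY\to\cZ$ is a locally trivial bundle whose fibre is a space, then
$\cY\simeq\cZ\times_{|\cZ|}|\cY|$.
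\end{enumerate}
\end{lem}
\begin{proof}
Colimits of stacks are stable under pullback, and $|\cdot|$ preserves them.
This proves (2). It also reduces (1) to a Cartesian space $\cX$. In that case
$\cX\to S$ is constant and both sides are a fibre of $S'\to S$.

Since $|\cdot|$ preserves finite products, the mapping stack of two spaces is
their mapping space. So the classifying stack $B\mathrm{Aut}(F)$ of a space
$F$ is a space, and the classifying map of the bundle in (3) factors through
$|\cZ|$. Hence $\cY\simeq\cZ\times_{|\cZ|}E$ for a space $E$, and
$E\simeq|\cY|$ by (1).
\end{proof}

By (3), the cohomology of a stack with locally constant coefficients is that
of its homotopy type.

\subsection{Lie $n$-Groups}

For a sheaf of abelian groups $A$ over a stack $\cZ$ we write $B^mA$ for its
Eilenberg--Mac~Lane object over $\cZ$. Torsors under $B^mA$ are classified by
$H^{m+1}(\cZ;A)$; see \citep[\S7.2.2]{htt} and \citep{nss}.

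\begin{defn}
A \textbf{Lie $n$-group} $\cG$ is given by a pointed, connected, $n$-truncated
stack $\cX=B\cG$ whose homotopy sheaves $\pi_k\cG:=\pi_{k+1}\cX$ are
finite-dimensional Lie groups. We put $\Gamma=\pi_0\cG$, with identity
component $\Gamma_0$. For $k\ge1$ we put $A_k=\pi_k\cG$ and $\fa_k=\Lie A_k$.
We call $\cG$ and $\cX$ \textbf{compact} if all $\pi_k\cG$ are compact.
\end{defn}

Write $\cX_k$ for the $(k+1)$-truncation of $\cX$, so that $\cX_0=B\Gamma$ and
$\cX_{n-1}=\cX$. The action of $\Gamma$ makes $A_k$ a sheaf over $B\Gamma$,
and $\cX_k\to\cX_{k-1}$ is a torsor under $B^{k+1}A_k$. Its class is the
Postnikov invariant $\kappa_k\in H^{k+2}(\cX_{k-1};A_k)$.

\begin{lem}\label{lem:exp}
Let $A$ be a locally trivial bundle of abelian Lie groups over $\cZ$, with Lie
algebra $\fa$. Let $\cE\to\cZ$ be a torsor under $B^mA$ with class $\kappa$,
where $m\ge1$. Put $\cE'=\cZ\times_{|\cZ|}|\cE|$. Then $\cE\to\cE'$ is a
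torsor under $B^m\fa$, with a class $\cs\in H^{m+1}(\cE';\fa)$ such that
$\exp_*\cs$ is the pullback of $\kappa$.

The fibre of $\cE'\to\cZ$ is a space with homotopy groups $A/\exp\fa$ in
degree $m$ and $\Lambda=\ker\exp$ in degree $m+1$, and no others. On
$\Lambda$ the class $\cs$ induces the inclusion into $\fa$.
\end{lem}
\begin{proof}
Let $\cE''$ be the pullback of $\exp\from B^{m+1}\fa\to B^{m+1}A$ along
$\kappa$, and let $\cs$ be its projection to $B^{m+1}\fa$. The fibre of $\cs$
is the fibre of $\kappa$, which is $\cE$. So $\cE\to\cE''$ is a torsor under
$B^m\fa$. Over a Cartesian space such a torsor is trivial, since $\cO$ is
soft, and scalar multiplication contracts it. Thus $|\cE|\simeq|\cE''|$ by
lemma \ref{lem:shape}(2).

The map $\cE''\to\cZ$ is a bundle, and the long exact sequence shows that its
fibre has the stated homotopy sheaves. They are constant. The fibre is thus
the fibre of a map between two Eilenberg--Mac~Lane spaces, so it is a space.
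Lemma \ref{lem:shape}(3) now gives $\cE''\simeq\cE'$.
\end{proof}

We apply this to the Postnikov tower. Put
\[
 \cY_k=\cX_k\times_{|\cX_k|}|\cX|,\qquad\text{so that}\qquad
 \cX=\cY_{n-1}\to\dots\to\cY_0=B\Gamma\times_{|B\Gamma|}|\cX|.
\]
The map $\cY_k\to\cY_{k-1}$ is a pullback of
$\cX_k\to\cX_{k-1}\times_{|\cX_{k-1}|}|\cX_k|$. By the lemma it is a torsor
under $B^{k+1}\fa_k$. We call its class
\begin{equation}\label{eq:cs}
 \cs_k\in H^{k+2}(\cY_{k-1};\fa_k),\qquad \exp_*\cs_k=\kappa_k,
\end{equation}
the $k$-th \textbf{Chern--Simons class} of $\cG$.

\subsection{Families on a Manifold}

From now on $M$ is a connected manifold whose homotopy type $K=|M|$ is that of
a finite complex. The \textbf{stack of flat $\cG$-bundles} is the mapping
stack $\Flat_\cG(M)=\cX^K$. For a Lie group $\Gamma$ this is the quotient
stack of $\Hom(\pi_1M,\Gamma)$ by conjugation. Lemma \ref{lem:shape}(1) gives
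\begin{equation}\label{eq:Y}
 |\cY_k^K|\simeq|\cX_k^K|\times_{\Map(K,|\cX_k|)}\Map(K,|\cX|),
 \qquad\text{in particular}\qquad|\cY_0^K|\simeq\cP_\cG(M).
\end{equation}

An \textbf{$M$-sheaf} is a contravariant functor of pairs $(U,V)$, with $U$ a
manifold of parameters and $V\subseteq M$ open, which is a sheaf of spaces in
each variable. As $M$ is locally compact, an $M$-sheaf $\cZ$ determines a
sheaf on each $U\times M$. Its global sections form the stack
$\cZ(M)=\cZ(-,M)$. Any stack $\cX$ gives two $M$-sheaves,
\[
 \cX^\flat(U,V)=\Map(U\times|V|,\cX),\qquad\cX^\infty(U,V)=\cX(U\times V),
\]
and a map $\cX^\flat\to\cX^\infty$, which is an equivalence if $\cX$ is a
space. We have $\cX^\flat(M)=\cX^K$. Evaluating on contractible $V$ shows that
$\cX^\flat$ is the sheafification of $(U,V)\mapsto\cX(U)$. Both constructions
preserve limits. Their stalks are stalks of $\cX$, so they also preserve
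homotopy sheaves and torsors.

\begin{lem}\label{lem:torsor}
Let $\cY\to\cZ$ be a torsor of $M$-sheaves under $B^jF$, where $j\ge0$ and $F$
is a sheaf of $\cO^\flat$-modules over $\cZ$. For a Cartesian space $U$ and
$z\in\cZ(U,M)$ let $o(z)\in H^{j+1}(U\times M;z^*F)$ be the class of the
pulled back torsor. Assume:
\begin{equation}\label{eq:star}
 \text{if $o(z|_u)=0$ for one point $u\in U$, then $o(z)=0$.}
\end{equation}
Then $|\cY(M)|\to|\cZ(M)|$ is an inclusion of components, and a point $z$ of
$\cZ(M)$ lies in its image if and only if $o(z)=0$. If $F$ is a sheaf of
$\cO^\infty$-modules, all $o(z)$ vanish and the map is an equivalence.
\end{lem}
\begin{proof}
By \eqref{eq:star}, recording whether $o(z)$ vanishes is compatible with all
maps of Cartesian spaces. So it defines a map from $\cZ(M)$ to a set with two
elements, and splits $\cZ(M)$ as $\cZ'\sqcup\cZ''$ with $o=0$ exactly on
$\cZ'$. The stack $\cY(M)$ lies over $\cZ'$. For $z\from U\to\cZ'$, a section
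of the torsor identifies $U\times_{\cZ'}\cY(M)$ with the stack over $U$ that
sends $U'$ to the space of sections of $B^j(z^*F)$ on $U'\times M$. Scalar
multiplication is a smooth homotopy retracting this stack to $U$. So lemma
\ref{lem:shape}(2) applies. The last claim holds because sheaves of
$C^\infty$-modules on $U\times M$ are soft.
\end{proof}

We call a map of $M$-sheaves \textbf{affine} if it is a finite composite of
torsors under objects $B^jF$ with $F$ an $\cO^\infty$-module. Such a map
induces an equivalence of the homotopy types of global sections.

\section{Higher Connections}\label{sec:conn}

Fix $n\ge2$. We write $\Omega^p_M(U,V)$ for the smooth families of $p$-forms
on $V$ parametrized by $U$, and $\Omega_M^{\le n}$ for the quotient of the de
Rham algebra by the forms of degree greater than $n$.

\subsection{Strict Groups}

A \textbf{strict Lie $n$-group} is a finite-dimensional simplicial Lie group
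$G$ whose Moore complex is trivial in degrees $\ge n$ and has differentials
with closed images. The stack associated with
$U\mapsto BC^\infty(U,G_\bullet)$ then defines a Lie $n$-group $\cG$. For
$n=2$ these are Lie crossed modules, and for $n=3$ they are Lie 2-crossed
modules \citep{conduche}, in both cases with closed images.

The Moore complex $(N\fh,\partial)$ of a simplicial Lie algebra $\fh$ is
naturally a differential graded Lie algebra \citep{quillen}. So is
$\Omega_M^{\le n}\otimes N\fh$, with $\Omega_M^p\otimes N_q\fh$ in degree
$p-q$ and differential $D=d\pm\partial$. Let $\MC(\fh)$ be its set of
Maurer--Cartan elements
\begin{equation}\label{eq:mc}
 \omega=\omega_1+\dots+\omega_n,\qquad
 \omega_p\in\Omega^p_M\otimes N_{p-1}\fh,\qquad
 D\omega+\tfrac12[\omega,\omega]=0.
\end{equation}
The equation says that the curvature forms of degrees $2,\dots,n$ vanish, and
leaves the curvature $(n+1)$-form free. For $n=3$ it reads, up to sign
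conventions,
\[
 d\omega_1+\tfrac12[\omega_1,\omega_1]=\partial\omega_2,\qquad
 d\omega_2+[\omega_1,\omega_2]=\partial\omega_3 .
\]
These are the 3-connections of \citep{fmp}; see also \citep{jurco}.

We encode gauge transformations as connections with values in path spaces, as
in \citep{hinich}. Let $\fg=\Lie G$. The group $G_k$ acts on $\fg^{\Delta^k}$,
and $N_0(\fg^{\Delta^k})=\fg_k$. So $C^\infty(U\times V,G_k)$ acts on
\[
 \MC_k(\fg):=\MC(\fg^{\Delta^k})\qquad\text{by}\qquad
 g\cdot\omega=\mathrm{Ad}_g\,\omega-dg\,g^{-1},
\]
compatibly with the simplicial operators.

\begin{defn}\label{def:strict}
Let $\cG^\nabla$ be the $M$-sheaf associated with the homotopy quotient of
$\MC_\bullet(\fg)$ by $C^\infty(U\times V,G_\bullet)$. The \textbf{moduli
stack of $n$-connections} is $\Conn_\cG(M)=\cG^\nabla(M)$.
\end{defn}

Forgetting $\omega$ gives a map $\cG^\nabla\to\cX^\infty$. The zero connection
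is fixed by $C^\infty(U,G_\bullet)$, which gives a map
$\cX^\flat\to\cG^\nabla$ over $\cX^\infty$.

\begin{lem}\label{lem:poincare}
If $\pi_{n-1}\cG$ is trivial, then $\cX^\flat\to\cG^\nabla$ is an equivalence.
\end{lem}
\begin{proof}
It suffices to work before sheafification, with $V\cong\R^d$. Let $\iota$ be
contraction with the radial vector field on $V$. Let $h$ be the radial
homotopy operator, so that $\iota h=0$ and $dh+hd=1$ in positive degrees. Put
\[
 R^p(\fh)=\{\omega\in\MC(\fh)\mid\iota\omega_1=\dots=\iota\omega_p=0\},
 \qquad R^p_k=R^p(\fg^{\Delta^k}).
\]
Radial parallel transport for $\omega_1$ shows that every element of
$\MC_k(\fg)$ is uniquely of the form $g\cdot\omega$, with $\omega\in R^1_k$
and $g=1$ on $U\times\{0\}$. So $\MC_\bullet(\fg)$ is induced from the action
of $C^\infty(U,G_\bullet)$ on $R^1_\bullet$, and the two homotopy quotients
agree. It remains to contract $R^1_\bullet$.

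Let $1\le p<n$ and $\omega\in R^p(\fh)$. The element
$\lambda=h\omega_{p+1}\in\Omega^p_M\otimes N_p\fh$ has degree zero and acts
nilpotently. It satisfies $\iota\lambda=0$ and
$\iota d\lambda=\iota\omega_{p+1}$. Consider the Maurer--Cartan element
\[
 e^\lambda\cdot\omega=\omega+\sum_{j\ge0}
 \frac{\mathrm{ad}_\lambda^j}{(j+1)!}\big([\lambda,\omega]-D\lambda\big).
\]
Its terms of form degree at most $p+1$ are $\omega_{p+1}-d\lambda$ and
expressions built from $\lambda,\omega_1,\dots,\omega_p$ by brackets and
$\partial$. All of them are killed by $\iota$. Hence
$e^\lambda\cdot\omega\in R^{p+1}(\fh)$.

There is a natural linear map $\sigma\from N_pW\to N_p(W^{\Delta^1})$, for
simplicial vector spaces $W$, whose two ends are $0$ and the identity. Indeed,
the Kan fibration $W^{\Delta^1}\to W\times W$ is surjective on $N_p$ for
$p\ge1$. The functor $N_p$ is representable, so it is enough to choose a lift
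for its universal element. Regarding $\omega$ as a constant path, we obtain
\[
 e^{\sigma\lambda}\cdot\omega\in R^p(\fh^{\Delta^1}).
\]
This element is natural in $\fh$ and has ends $\omega$ and
$e^\lambda\cdot\omega$. Take $\fh=\fg^{\Delta^k}$ and restrict along the graph
$\Delta^k\to\Delta^k\times\Delta^1$ of a $k$-simplex of $\Delta^1$. This gives
a simplicial homotopy $R^p_\bullet\times\Delta^1\to R^p_\bullet$ from the
identity to a map into $R^{p+1}_\bullet$.

Finally let $\omega\in R^n(\fh)$ with $\fh=\fg^{\Delta^k}$. Applying $\iota$
to \eqref{eq:mc} gives $\iota d\omega_p=0$ for $p<n$. So $\omega_p$ is
invariant under dilations, and therefore zero. The equation now says
$\partial\omega_n=0$. The complex $N\fh$ vanishes in degrees $\ge n$, as
$N\fg$ does, and it has the same homology as $N\fg$. Thus $\partial$ is
injective on $N_{n-1}\fh$ and $\omega_n=0$. So $R^n_\bullet$ is a point.
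\end{proof}

\begin{lem}\label{lem:affine}
For every strict Lie $n$-group there is an affine map
\begin{equation}\label{eq:affine}
 \cG^\nabla\longrightarrow\cX^\infty\times_{\cX_{n-2}^\infty}\cX_{n-2}^\flat .
\end{equation}
\end{lem}
\begin{proof}
Let $J$ be the kernel of $G\to\mathrm{cosk}_{n-2}G$, and let $G'=G/J$, with
Lie algebras $\fj$ and $\fg'$. The Moore complex of $J$ is $A_{n-1}$ in degree
$n-1$. So $G'$ is a strict Lie $n$-group presenting $\cX_{n-2}$. By lemma
\ref{lem:poincare} for $G'$, the target of \eqref{eq:affine} is the $M$-sheaf
associated with the homotopy quotient of $\MC_\bullet(\fg')$ by
$C^\infty(U\times V,G_\bullet)$. We take the map induced by $\fg\to\fg'$.

Let $T^p_k$ consist of an element $\omega'\in\MC_k(\fg')$ together with lifts
$\omega_1,\dots,\omega_p$ of its first $p$ components that satisfy
\eqref{eq:mc} in form degrees $\le p$. Then $T^0_\bullet=\MC_\bullet(\fg')$
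and $T^n_\bullet=\MC_\bullet(\fg)$. The functor $W\mapsto N(W^{\Delta^k})$ is
exact. Given an element of $T^{p-1}_k$, we may therefore choose some lift
$\omega_p$ of $\omega'_p$. The error in \eqref{eq:mc} in form degree $p$ lies
in $\Omega^p_M\otimes N_{p-2}(\fj^{\Delta^k})$, and it is a $\partial$-cycle
by the Bianchi identity. The homology of $N(\fj^{\Delta^k})$ is concentrated
in degree $n-1>p-2$, so we can correct $\omega_p$ to remove the error.

Hence $T^p_\bullet\to T^{p-1}_\bullet$ is a principal bundle under the
simplicial $\cO^\infty$-module
\[
 k\longmapsto\Omega^p_M\otimes
 \ker\big(\partial\from N_{p-1}(\fj^{\Delta^k})\to
 N_{p-2}(\fj^{\Delta^k})\big).
\]
The second factor is the $(p-1)$-fold loop object of $\fj$, so this module is
equivalent to $B^{n-p}(\Omega^p_M\otimes\fa_{n-1})$. The group
$C^\infty(U\times V,G_\bullet)$ acts on it linearly, and the bundle is
equivariant. Taking homotopy quotients and sheafifying gives the required
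tower of torsors.
\end{proof}

\subsection{Weak Groups}

Some Lie $n$-groups of interest, such as the string 2-group of \citet{sp}, are
not given by finite-dimensional strict models. For them we use the following
description of a fake-flat connection, as a flat bundle for the truncated
group together with a twisted abelian gerbe with connection. The group
$\Gamma^\flat$ acts on the Deligne complex
\[
 \mathcal D=\big[A_{n-1}^\infty\xrightarrow{\dlog}\Omega^1_M\otimes\fa_{n-1}
 \to\dots\to\Omega^n_M\otimes\fa_{n-1}\big],
\]
which starts in degree zero. There is an equivariant map
$A_{n-1}^\flat\to\mathcal D$.

\begin{defn}\label{def:weak}
For a Lie $n$-group with no chosen strict model, $\cG^\nabla$ is the $M$-sheaf
of sections of $\cX_{n-2}^\flat$ together with a trivialization of the image
of $\kappa_{n-1}$ in $B^{n+1}\mathcal D$. Again we put
$\Conn_\cG(M)=\cG^\nabla(M)$.
\end{defn}

Here too there is an affine map \eqref{eq:affine}. If we replace $\mathcal D$
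by its first term we get the target of \eqref{eq:affine}. Restoring the term
$\Omega^p_M\otimes\fa_{n-1}$, for $p=1,\dots,n$ in turn, gives a torsor under
$B^{n-p}(\Omega^p_M\otimes\fa_{n-1})$. This affine map is all that we use
about $\cG^\nabla$, so everything below holds for either definition.

\subsection{Reduction to Local Systems}

\begin{thm}\label{thm:reduce}
For every Lie $n$-group,
\[
 |\Conn_\cG(M)|\simeq|\cY_{n-2}^K|\simeq
 |\cX_{n-2}^K|\times_{\Map(K,|\cX_{n-2}|)}\Map(K,|\cX|).
\]
In particular $|\Conn_\cG(M)|$ depends only on $\cX$ and on the homotopy type
of $M$.
\end{thm}
\begin{proof}
The map $\cX\to\cY_{n-2}$ is a torsor under $B^n\fa_{n-1}$. Hence the map
\[
 \cX^\infty\times_{\cX_{n-2}^\infty}\cX_{n-2}^\flat\longrightarrow
 \cY_{n-2}^\infty\times_{\cX_{n-2}^\infty}\cX_{n-2}^\flat
 \simeq|\cX|^\infty\times_{|\cX_{n-2}|^\infty}\cX_{n-2}^\flat
\]
is affine. Its target is $\cY_{n-2}^\flat$, because $S^\flat\simeq S^\infty$
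for a space $S$. Compose with \eqref{eq:affine}, and apply lemma
\ref{lem:torsor} and \eqref{eq:Y}.
\end{proof}

The comparison map \eqref{eq:c} is thus the composite
\begin{equation}\label{eq:tower}
 |\Conn_\cG(M)|\simeq|\cY_{n-2}^K|\to\dots\to|\cY_1^K|\to|\cY_0^K|
 \simeq\cP_\cG(M).
\end{equation}
The $k$-th map comes from the torsor $\cY_k^\flat\to\cY_{k-1}^\flat$. For a
family $z\from U\times K\to\cY_{k-1}$ its obstruction class is
$o(z)=z^*\cs_k\in H^{k+2}(U\times K;z^*\fa_k)$. For Cartesian $U$ this is the
cohomology of $K$ with coefficients in a local system of
$C^\infty(U)$-modules. So $c$ is an equivalence for every $\cG$ if $n=2$ or if
$M$ is a surface. In general we need to verify \eqref{eq:star}.

\section{Cohomology of Compact Groups}\label{sec:coh}

\subsection{Vanishing}

\begin{lem}\label{lem:em}
Let $U$ be a Cartesian space, $A$ a compact abelian Lie group, and $m\ge1$.
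\begin{enumerate}
\item $H^*(U\times B^mA;\cO)$ is $C^\infty(U)$ in degree zero.
\item $H^*(U\times B^mA;\Omega^1)$ is $\Omega^1(U)$ in degree zero,
$C^\infty(U)\otimes\fa^*$ in degree $m$, and zero otherwise.
\item Let $V_i$ be finitely many finite-dimensional vector spaces and
$m_i\ge1$. Then $H^*(U\times\prod B^{m_i}V_i;\cO)$ is the free graded
commutative $C^\infty(U)$-algebra on the spaces $V_i^*$, placed in degrees
$m_i$.
\end{enumerate}
\end{lem}
\begin{proof}
The sheaves $\cO$ and $\Omega^1$ are acyclic on manifolds. So we may compute
with the cosimplicial complex of sections over a simplicial manifold
presenting the stack.

Present $B^mA$ by the diagonal $H_\bullet$ of the levelwise nerve of a
simplicial compact abelian group presenting $B^{m-1}A$. Integration against
Haar measure contracts the smooth cochain complex of each of these nerves,
with coefficients in any Fréchet space. This proves (1), and also its analogue
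with $\Omega^1(U)$ in place of $C^\infty(U)$. Invariant forms give a
decomposition of cosimplicial vector spaces
\[
 \Omega^1(U\times H_\bullet)=C^\infty(H_\bullet,\Omega^1(U))\oplus
 \big(C^\infty(U\times H_\bullet)\otimes(\Lie H_\bullet)^*\big).
\]
The cohomology of $(\Lie H_\bullet)^*$ is $\fa^*$ in degree $m$. So (2)
follows from the Eilenberg--Zilber theorem.

For (3), present the product in the same way by the levelwise nerve of a
simplicial vector space. By van Est's theorem \citep{hm}, the smooth
cohomology of a vector group $W$ with trivial coefficients $C^\infty(U)$ is
$C^\infty(U)\otimes\bigwedge W^*$, represented by multilinear cochains. The
polynomial cochains have the same cohomology. We may therefore replace smooth
cochains by polynomial ones throughout. These form the symmetric algebra on a
cosimplicial vector space whose cohomology consists of the $V_i^*$ in degrees
$m_i$. In characteristic zero, taking cohomology commutes with symmetric
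powers.
\end{proof}

\begin{lem}\label{lem:vanish}
Let $\cC$ be compact and $m$-truncated, with $m\ge1$ and $\pi_1\cC=\Gamma$.
Let $W$ be a vector bundle of finite rank on $\cC$, that is, a representation
of $\Gamma$.
\begin{enumerate}
\item $H^q(\cC;W)=0$ for $q>0$.
\item If $\Gamma_0$ acts trivially on $W$, then
$H^q(\cC;\Omega^1\otimes W)=0$ for $q>m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m=1$, so that $\cC=B\Gamma$. Then (1) follows by Haar integration. The
theorem of \citet{bott} gives, for any Lie group,
\begin{equation}\label{eq:bott}
 H^q(B\Gamma_0;\Omega^1)\cong H^{q-1}(B\Gamma_0;(\Lie\Gamma)^*).
\end{equation}
This vanishes for $q>1$, and transfer along the finite covering
$B\Gamma_0\to B\Gamma$ gives (2).

For $m>1$ let $p\from\cC\to\cC'$ be the $(m-1)$-truncation. It is a bundle
with fibre $B^mA$ for a compact group $A$. By lemma \ref{lem:em} we have
$Rp_*W=W$, so (1) follows by induction. By the same lemma,
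$R^jp_*(\Omega^1\otimes W)$ is $\Omega^1\otimes W$ for $j=0$, a vector bundle
$W'$ for $j=m$, and zero otherwise. The Leray spectral sequence gives an exact
sequence
\[
 H^q(\cC';\Omega^1\otimes W)\to H^q(\cC;\Omega^1\otimes W)\to
 H^{q-m}(\cC';W').
\]
For $q>m$ both outer terms vanish by induction.
\end{proof}

\subsection{Splitting Off Vector Groups}

\begin{defn}
A Lie $n$-group $\cG$ is \textbf{half-compact} if $\pi_k\cG$ has finitely many
components for $k\le n-2$ and is compact for $2k+2\le n$.
\end{defn}

Let $\cG$ be half-compact, so that $\Gamma$ is compact. For $1\le k\le n-2$
the group $A_k$ has a unique maximal compact subgroup $T_k$, with Lie algebra
$\ft_k$. Exponentiating a $\Gamma$-invariant complement of $\ft_k$ in $\fa_k$
gives an equivariant splitting $A_k=T_k\times V_k$ with $V_k$ a vector group.
We have $V_k=0$ unless $2k+2>n$.

\begin{lem}\label{lem:split}
For $k\le n-2$ there is an equivalence $\cX_k\simeq\cC_k\times_{B\Gamma}\cE_k$
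over $B\Gamma$. Here $\cC_k$ is compact, with homotopy sheaves
$\Gamma,T_1,\dots,T_k$, and $\cE_k$ is the product over $B\Gamma$ of the
$B^{i+1}V_i$ with $1\le i\le k$.
\end{lem}
\begin{proof}
This is trivial for $k=0$. Assume it for $k-1$. Let
$p\from\cX_{k-1}\to\cC_{k-1}$ be the projection and $s$ its zero section. By
lemma \ref{lem:em}(3) the sheaves $R^qp_*\cO$ are vector bundles. Together
they form a free algebra on generators whose degrees are greater than $n/2$
and at most $k$. A product of two generators has degree greater than
$n\ge k+2$. Hence $R^{k+2}p_*\cO=0$. The Leray spectral sequence and lemma
\ref{lem:vanish}(1) give
\[
 H^{k+2}(\cX_{k-1};\fa_k)=H^0(\cC_{k-1};R^{k+2}p_*\cO\otimes\fa_k)=0.
\]

For coefficients pulled back from $B\Gamma$, let $\widetilde H^*$ be the
kernel of $s^*$ on the cohomology of $\cX_{k-1}$. It is a natural direct
summand, so it has long exact sequences. Scalar multiplication shows that
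$|p|$ is an equivalence, so $\widetilde H^*$ vanishes for locally constant
coefficients. The kernel and cokernel of $\exp\from\fa_k\to A_k$ are locally
constant. Therefore
$\widetilde H^{k+2}(A_k)\cong\widetilde H^{k+2}(\fa_k)=0$, and
$\kappa_k=p^*s^*\kappa_k$.

The $V_k$-component of $s^*\kappa_k$ vanishes by lemma \ref{lem:vanish}(1).
Let $\cC_k\to\cC_{k-1}$ be the torsor classified by its $T_k$-component. Then
$\cC_k\times_{B\Gamma}\cE_k\to\cX_{k-1}$ is a torsor with class $\kappa_k$.
\end{proof}

\section{The Atiyah--Bott Formula}\label{sec:ab}

\subsection{Rigidity}

\begin{lem}\label{lem:rigid}
Let $k\ge1$. Suppose that $\Gamma_0$ acts trivially on $A_k$ and that
$H^{k+2}(\cX_{k-1};\Omega^1\otimes\fa_k)=0$. Then $z^*\cs_k$ is constant in
every family $z\from U\times K\to\cY_{k-1}$ over a Cartesian space. In
particular \eqref{eq:star} holds for $\cY_k^\flat\to\cY_{k-1}^\flat$.
\end{lem}
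\begin{proof}
The action on $A_k$ factors through the discrete group $\Gamma/\Gamma_0$.
Hence the maps $d\from\fa_k\to\Omega^1\otimes\fa_k$ and
$\dlog\from A_k\to\Omega^1\otimes\fa_k$ are maps of sheaves over $B\Gamma$.
They satisfy $d=\dlog\circ\exp$. By \eqref{eq:cs}, the class $d_*\cs_k$ is the
pullback of $\dlog_*\kappa_k$, which is zero by assumption.

The map $U\times K\to B(\Gamma/\Gamma_0)$ factors through $|U\times K|=K$. It
thus defines a local system $\fa_z$ of vector spaces on $K$. Since $K$ is
finite and $\cO$ and $\Omega^1$ are acyclic on $U$, we have
\begin{align*}
 H^{k+2}(U\times K;z^*\fa_k)&=C^\infty(U)\otimes H^{k+2}(K;\fa_z),\\
 H^{k+2}(U\times K;\Omega^1\otimes z^*\fa_k)&=
 \Omega^1(U)\otimes H^{k+2}(K;\fa_z),
\end{align*}
and $d_*$ is the exterior derivative on $U$. So $z^*\cs_k$ is a smooth
function on $U$ with vanishing differential.
\end{proof}

We now have all the pieces of the main theorem.

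\begin{thm}\label{thm:main}
Let $\cG$ be a half-compact Lie $n$-group. Then
\[
 c\from|\Conn_\cG(M)|\longrightarrow
 |\Flat_\Gamma(M)|\times_{\Map(M,|B\Gamma|)}\Map(M,|B\cG|)
\]
is an inclusion of components. More precisely, there are unions of components
\[
 \cP_\cG(M)=\cP_0\supseteq\cP_1\supseteq\dots\supseteq\cP_{n-2}
 \simeq|\Conn_\cG(M)|,
\]
where $\cP_k$ is the vanishing locus of a locally constant invariant
$\cs_k\in H^{k+2}(M;\ft_k)$ defined on $\cP_{k-1}$. The coefficients are
twisted by the underlying $\Gamma/\Gamma_0$-bundle.
\end{thm}
\begin{proof}
Suppose first that $\cX_{n-2}$ is compact, and let $1\le k\le n-2$. A compact
abelian Lie group has a discrete automorphism group, so $\Gamma_0$ acts
trivially on $A_k$. The stack $\cX_{k-1}$ is compact and $k$-truncated, so
$H^{k+2}(\cX_{k-1};\Omega^1\otimes\fa_k)=0$ by lemma \ref{lem:vanish}(2).
Lemmas \ref{lem:rigid} and \ref{lem:torsor} show that the $k$-th map in
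\eqref{eq:tower} is the inclusion of the components on which $\cs_k$ vanishes.
Take $\cP_k=|\cY_k^K|$.

In general, let $\cC=\cC_{n-2}$ be given by lemma \ref{lem:split}. Scalar
multiplication on $\cE_{n-2}$ makes $\cX_{n-2}\to\cC$ a smooth homotopy
equivalence over $B\Gamma$. The same is then true of $\cX_{n-2}^K\to\cC^K$.
Theorem \ref{thm:reduce} gives
\[
 |\Conn_\cG(M)|\simeq|\cC^K|\times_{\Map(K,|\cC|)}\Map(K,|\cX|).
\]
So $c$ is a base change of the comparison map for $\cC$, regarded as a Lie
$n$-group with trivial $\pi_{n-1}$. Inclusions of components are stable under
base change, and we take the invariants $\cs_k$ of $\cC$.
\end{proof}

\begin{rem}\label{rem:ss}
For $n=3$, the map $c$ is also an inclusion of components if $\Gamma_0$ is
semisimple with finite centre and $\Gamma$ and $A_1$ have finitely many
components. This covers the Lorentz group. By complete reducibility we have
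$A_1=A'\times V$ equivariantly, where $\Gamma_0$ acts trivially on $A'$ and
$V$ is a representation without non-zero $\Gamma_0$-invariants. The continuous
cohomology of $\Gamma_0$ with coefficients in such a representation vanishes
in all degrees \citep[I.4 and IX.5]{bw}. Hence the $V$-component of $\kappa_1$
is zero and $B^2V$ splits off $\cX_1$ as above. The same vanishing for
$(\Lie\Gamma)^*$, together with \eqref{eq:bott}, shows that lemma
\ref{lem:rigid} applies to $A'$.
\end{rem}

\subsection{The Components}

When $\Gamma_0$ is a torus we can remove the flat connections from the formula
and identify the components. Call a connected space \textbf{torsion} if its
fundamental group is locally finite and its higher homotopy groups are torsion
groups. Such a space has no cohomology in positive degrees with coefficients
in a rational or real local system with finite monodromy.

\begin{thm}\label{thm:torus}
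Let $\cG$ be half-compact with $\Gamma_0$ abelian. Then
$|\Conn_\cG(M)|\to\Map(M,|B\cG|)$ is an inclusion of components. A map
$M\to|B\cG|$ lies in its image if and only if the composite
$M\to|\cX_{n-2}|$ factors, up to homotopy, through a torsion space.
\end{thm}
\begin{proof}
As in the last proof, it suffices to treat $|\cC^K|\to\Map(K,|\cC|)$ for a
compact $\cC$. Extend its Postnikov tower by $\cC_{-1}=B(\Gamma/\Gamma_0)$ and
put $T_0=\Gamma_0$. The map $\cC_0\to\cC_{-1}$ is a torsor under $BT_0$, so
lemma \ref{lem:exp} adds a step $\cY_0\to\cY_{-1}=|\cC|$ to our tower. Every
family in the space $\Map(K,|\cC|)$ over a Cartesian space is constant. Hence
\eqref{eq:star} holds for this step too, which proves the first claim.

Any map from a torsion space $Y$ to $|\cC_k|$ lifts to $\cC_k$, since the
successive obstructions lie in the groups $H^{j+2}(Y;\ft_j)=0$. So the
condition is sufficient.

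Conversely, suppose that $f\from K\to|\cC|$ lifts to $\cC$, and let $f_k$ be
its image in $|\cC_k|$. We factor $f_k$ through a torsion space $Y_k$ by
induction, starting from $Y_{-1}=\cC_{-1}$. Put
\[
 E=Y_{k-1}\times_{|\cC_{k-1}|}|\cC_k|,\qquad
 \cZ=\cC_{k-1}\times_{|\cC_{k-1}|}|\cC_k|.
\]
Then $f_k$ lifts to a map $g\from K\to E$. A lift of $Y_{k-1}$ to $\cC_{k-1}$
gives a map $E\to\cZ$. Let $e\in H^{k+2}(E;\ft_k)$ be the pullback of $\cs_k$.

We now have two points of $\cZ^K$ over $f_k$, one from $g$ and one from the
given lift of $f$. The map $|\cZ^K|\to\Map(K,|\cC_k|)$ is an inclusion of
components, by the first claim for $\cC_{k-1}$ and base change. So the two
points lie in the same component. The class $\cs_k$ vanishes at the second
point, and hence at the first. That is, $g^*e=0$.

Let $\Lambda\subset\ft_k$ be the kernel of $\exp$, so that
$\ft_k=\Lambda\otimes\R$. By lemma \ref{lem:exp}, the fibre of $E\to Y_{k-1}$
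has a finite homotopy group in degree $k+1$, the group $\Lambda$ in degree
$k+2$, and no others. For $W=\Lambda\otimes\Q$ or $W=\ft_k$, the Serre
spectral sequence thus identifies $H^{k+2}(E;W)$ with the
$\pi_1Y_{k-1}$-equivariant homomorphisms $\Lambda\to W$. The class $e$
corresponds to the inclusion. It therefore comes from a class
$e_\Q\in H^{k+2}(E;\Lambda\otimes\Q)$, and $g^*e_\Q=0$.

So $g$ lifts to the torsor $Y_k\to E$ classified by $e_\Q$. The fibre of
$Y_k\to Y_{k-1}$ has a single homotopy group, an extension of a finite group
by $\Lambda\otimes\Q/\Z$. Hence $Y_k$ is a torsion space.
\end{proof}

If $\Gamma$ is connected, then $|\cX_{n-2}|$ is simply connected. The
condition then says that the map from $M$ to its rationalization is
null-homotopic.

\section{Universality}\label{sec:univ}

\subsection{Polynomial Postnikov Invariants}

Let $M$ be closed and oriented of dimension $d\le n$. Let
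$\cE=\prod B^{m_i}V_i$ be a finite product, with finite-dimensional vector
spaces $V_i$ and $1\le m_i\le d-2$. Let $q\from\cE\to B^d\R^r$ be given by $r$
real polynomials in the fundamental classes. Evaluating cup products on $M$
turns $q$ into a polynomial map
\[
 q_M\from H\to\R^r,\qquad H=\bigoplus H^{m_i}(M;V_i).
\]
The stack $\cX=\cE\times_{B^d\R^r}B^d\Z^r$ is the torsor over $\cE$ with class
$q\bmod\Z^r$. It defines a Lie $n$-group $\cG$, whose homotopy groups are
given by the $V_i$ in degrees $m_i-1$ and the torus $\R^r/\Z^r$ in degree
$d-2$.

\begin{lem}\label{lem:fibre}
For this group $\cP_\cG(M)\simeq\Map(M,B^d\Z^r)$. The fibre of $c$ over a map
with class $y\in H^d(M;\Z^r)=\Z^r$ is $|q_M^{-1}(y)|$.
\end{lem}
\begin{proof}
The map $\cX\to\cE\times B^d\Z^r$ is a torsor under $B^{d-1}\R^r$, and $|\cE|$
is contractible. So $|\cX|\simeq B^d\Z^r$. As $\Gamma$ is a vector group,
$|B\Gamma|$ and $|\Flat_\Gamma(M)|$ are contractible. This identifies
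$\cP_\cG(M)$.

Since $d\le n$ we have $\cX=\cX_{n-2}$, so $|\Conn_\cG(M)|\simeq|\cX^K|$. By
lemma \ref{lem:shape}(1), the fibre of $c$ is the homotopy type of the fibre
$\mathcal F$ of $\cE^K\to(B^d\R^r)^K$ over $y$. Splitting the real cochain
complex of $K$ gives $\cE^K\simeq H\times\cE'$, where $\cE'$ is a product of
stacks $B^jW$ with $j\ge1$ and $W$ a vector space. The stack $\mathcal F$ lies
over $q_M^{-1}(y)\times\cE'$.

Take a family in $q_M^{-1}(y)\times\cE'$ over a Cartesian space $U$. Its lifts
to $\mathcal F$ are the sections of a torsor under $B^{d-1}\R^r$ on
$U\times K$. The class of this torsor in
$H^d(U\times K;\R^r)=C^\infty(U,\R^r)$ is $q_M-y=0$. As in lemma
\ref{lem:torsor}, it follows that
$|\mathcal F|\simeq|q_M^{-1}(y)\times\cE'|\simeq|q_M^{-1}(y)|$.
\end{proof}

\subsection{Realizing Finite Complexes}

\begin{thm}\label{thm:univ}
Let $X$ be a finite connected complex.
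\begin{enumerate}
\item Let $M$ be the 3-torus and $n\ge3$. There is a strict Lie $n$-group,
given by a crossed module with $\pi_0$ a vector group and $\pi_1$ a torus,
such that some fibre of $c$ has a component equivalent to $X\times SO(3)$.
\item Let $M$ be closed and oriented of dimension $d\le n$, and suppose that
$b=\dim H^p(M;\R)>0$ for some $2\le p\le d-2$. There is a Lie $n$-group such
that some fibre of $c$ has a component equivalent to $X\times SO(b)$. Its only
non-trivial homotopy groups are vector groups in degrees $p-1$ and $d-p-1$ and
a torus in degree $d-2$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a compact smooth domain $\{g\ge0\}$ in a Euclidean space that is
homotopy equivalent to $X$, with $0$ a regular value of $g$. Approximate $g$
in the $C^1$-norm on a large ball by a polynomial $f$. Then $\{f\ne0\}$ has a
component equivalent to $X$. This open set is diffeomorphic to the
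hypersurface $tf=1$. Introducing new variables for monomials, one factor at a
time, we embed the hypersurface as a closed submanifold $Z\subseteq\R^N$
defined by finitely many equations of the form
\begin{equation}\label{eq:quad}
 \sum_{i,j}\alpha_{ij}s_is_j+\sum_i\beta_is_i+\gamma=0 .
\end{equation}

(1) Take $\cE=BV$ with $V=\R^{3+2N}$. A point of $H$ is a list of vectors
$x_1,x_2,x_3,u_i,v_i$ in $H^1(M;\R)=\R^3$, and triple cup products are
determinants. We may therefore choose $q$ and $y$ so that $q_M=y$ is any given
finite system of real linear equations in these determinants with integer
right-hand sides. First impose
\begin{gather*}
 \det(x_1,x_2,x_3)=1,\qquad\det(u_i,x_2,x_3)=\det(x_1,v_i,x_3),\\
 \det(x_1,u_i,x_3)=\det(x_1,x_2,u_i)=\det(v_i,x_2,x_3)=\det(x_1,x_2,v_i)=0 .
\end{gather*}
These say that $(x_1,x_2,x_3)\in SL_3(\R)$ and that $u_i=s_ix_1$ and
$v_i=s_ix_2$ for some $s\in\R^N$. Then $s_i=\det(u_i,x_2,x_3)$ and
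$s_is_j=\det(u_i,v_j,x_3)$. So each equation \eqref{eq:quad} becomes a
homogeneous linear equation in determinants, and we impose these as well. We
get $q_M^{-1}(y)\cong SL_3(\R)\times Z$, and lemma \ref{lem:fibre} applies.

It remains to give a strict model. The class $q$ is represented by the group
cocycle $(v,v',v'')\mapsto\phi(v\otimes v'\otimes v'')$ for some linear map
$\phi\from V^{\otimes3}\to\R^r$. Let $G_0=V\times V^{\otimes2}$, with product
\[
 (v,u)(v',u')=(v+v',u+u'+v\otimes v').
\]
Let $N_1$ be the abelian group $V^{\otimes2}\times\R^r/\Z^r$, and define
\[
 \partial(w,t)=(0,w),\qquad(v,u)\cdot(w,t)=(w,t+\phi(v\otimes w)).
\]
The image of $\partial$ is central and acts trivially, so this is a crossed
module. It has $\pi_0=V$ and $\pi_1=\R^r/\Z^r$. The section $v\mapsto(v,0)$
fails to be multiplicative by the boundary of $\psi(v,v')=(v\otimes v',0)$.
The Postnikov invariant is therefore represented by
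\[
 v\cdot\psi(v',v'')-\psi(v+v',v'')+\psi(v,v'+v'')-\psi(v,v')
 =(0,\phi(v\otimes v'\otimes v'')),
\]
as required.

(2) Take $\cE=B^pV\times B^{d-p}V$ with $V=\R^{b+N}$. A point of $H$ consists
of classes $x_1,\dots,x_b,u_i\in H^p(M;\R)$ and
$x'_1,\dots,x'_b,v_i\in H^{d-p}(M;\R)$. We may now impose linear equations in
their Poincaré pairings. Take
\[
 \langle x_k,x'_l\rangle=\delta_{kl},\qquad
 \langle u_i,x'_1\rangle=\langle x_1,v_i\rangle,\qquad
 \langle u_i,x'_l\rangle=\langle x_l,v_i\rangle=0\quad(l\ge2).
\]
These say that $(x_k)$ and $(x'_k)$ are dual bases, and that $u_i=s_ix_1$ and
$v_i=s_ix'_1$. Then $1=\langle x_1,x'_1\rangle$, $s_i=\langle u_i,x'_1\rangle$
and $s_is_j=\langle u_i,v_j\rangle$. Imposing \eqref{eq:quad} as before gives
$q_M^{-1}(y)\cong GL_b(\R)\times Z$.
\end{proof}

\begin{cor}
Let $n\ge3$ and $2k+2\le n$. There is a Lie $n$-group with connected homotopy
groups, all compact except $\pi_k$, and a closed manifold for which $c$ is not
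an inclusion of components.
\end{cor}
\begin{proof}
For $k=0$ use (1). For $k\ge1$ use (2) with $M=S^{k+1}\times S^{k+1}$ and
$p=k+1$.
\end{proof}

\begin{cor}
Let $M$ be closed and simply connected. Then $c$ is an inclusion of components
for all $n$ and all Lie $n$-groups if and only if $M$ is a rational homology
sphere.
\end{cor}
\begin{proof}
We assume $d=\dim M>0$. If $M$ is not a rational homology sphere, theorem
\ref{thm:univ}(2) applies. Suppose it is one. Every $\Gamma$-bundle on
$U\times K$ with $U$ Cartesian is trivial. So $H^j(U\times K;z^*\fa_k)=0$ for
all families $z$ unless $j=0$ or $j=d$. Thus \eqref{eq:star} has to be checked
only for the step $k=d-2$ of \eqref{eq:tower}, if there is one.

We claim that for $k\le d-3$ every family $U\to\cY_k^K$ is equivalent to a
constant one. For $k=0$ this holds because $\cY_0^K$ is a bundle over
$(B\Gamma)^K=B\Gamma$ whose fibre is a space. For $k\ge1$, the family lies
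over a constant family by induction. Any two lifts of that constant family are
equivalent, since $H^{k+1}(U\times K;\fa_k)=0$. So the given lift is
equivalent to the constant family at one of its values. The claim for $k=d-3$
gives \eqref{eq:star}.
\end{proof}

\section{3-Connections Explicitly}\label{sec:three}

We return to the question of \citep{gohla}. Let
$L\xrightarrow{\delta}E\xrightarrow{\partial}G$ be a Lie 2-crossed module with
closed images, and let $\cG$ be its Lie 3-group. Then
\[
 \Gamma=G/\partial E,\qquad A_1=\ker\partial/\delta L,\qquad A_2=\ker\delta .
\]
Write $D_i$ for the group of components of $A_i$, and $\Lambda_i$ for the
fundamental group of $A_i$. By lemma \ref{lem:exp}, the fibre $W$ of
$|B\cG|\to|B\Gamma|$ is a simply connected 4-type with
\[
 \pi_2W=D_1,\qquad 0\to D_2\to\pi_3W\to\Lambda_1\to0,\qquad
 \pi_4W=\Lambda_2 .
\]
Theorem \ref{thm:main} now reads as follows.

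\begin{thm}
Suppose that $\Gamma$ is compact and $D_1$ is finite. Then the moduli space of
3-connections on $M$ has the homotopy type of the space of pairs
$(\rho,\ell)$ such that
\begin{enumerate}
\item $\rho$ is a flat $\Gamma$-bundle on $M$,
\item $\ell\from M\to|B\cG|$ is a lift of the classifying map of $\rho$,
\item the locally constant invariant
$\cs_1(\rho,\ell)\in H^3(M;\Lambda_1\otimes\R)$ vanishes.\qed
\end{enumerate}
\end{thm}

\begin{rem}
Fix a 3-connection, and let $S$ be the space of all lifts $\ell$ over its flat
bundle $\rho$. For $i\ge1$ we obtain a long exact sequence
\[
 \dots\to\pi_iS\to\pi_i|\Conn_\cG(M)|\to\pi_i|\Flat_\Gamma(M)|\to
 \pi_{i-1}S\to\cdots .
\]
The groups $\pi_iS$ are computed by the spectral sequence of \citet{federer}
from the three rows $H^{q-i}(M;\pi_qW)$, $q=2,3,4$. In particular the homotopy
groups of the moduli space agree with those of $|\Flat_\Gamma(M)|$ in degrees
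$i\ge6$.
\end{rem}

\begin{rem}
If $M$ is simply connected, then $|\Flat_\Gamma(M)|=|B\Gamma|$. Since $\pi_2W$
is finite, the map $\pi_3W\to\Lambda_1$ defines a class in
$H^3(W;\Lambda_1\otimes\R)$. By lemma \ref{lem:exp} this class is the
restriction of $\cs_1$. So the moduli space of 3-connections is a fibration
over $|B\Gamma|$, whose fibre is the space of maps $M\to W$ that pull this
class back to zero.
\end{rem}

\begin{rem}
Let $\cG$ be a central extension of a compact group $\Gamma$ by $BU(1)$, such
as a string 2-group. Then $W=K(\Z,3)$. Let $M$ be a closed oriented
3-manifold. The moduli space of 2-connections is all of $\cP_\cG(M)$.

Now regard $\cG$ as a Lie 3-group. Then $\cs_1(\rho,\ell)\in\R$ is a real lift
of the Chern--Simons invariant $\rho^*\kappa_1\in\R/\Z$, and each real lift
arises from exactly one homotopy class of $\ell$. So the moduli space of
3-connections lies over those components of $|\Flat_\Gamma(M)|$ on which the
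Chern--Simons invariant vanishes, with fibre
\[
 K(H^2(M;\Z),1)\times K(H^1(M;\Z),2)\times K(\Z,3).
\]
\end{rem}

\begin{thebibliography}{99}\small

\bibitem[Atiyah and Bott(1983)]{ab} M.~F. Atiyah and R.~Bott. The Yang--Mills
equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser.
A}, 308:523--615, 1983.

\bibitem[Berwick-Evans et~al.(2021)]{bcmnp} D.~Berwick-Evans, E.~Cliff,
L.~Murray, A.~Nakade and E.~Phillips. Flat principal 2-group bundles and flat
string structures. arXiv:2110.07571, 2021.

\bibitem[Borel and Wallach(2000)]{bw} A.~Borel and N.~Wallach.
\emph{Continuous Cohomology, Discrete Subgroups, and Representations of
Reductive Groups}. Second edition, AMS, 2000.

\bibitem[Bott(1973)]{bott} R.~Bott. On the Chern--Weil homomorphism and the
continuous cohomology of Lie groups. \emph{Adv. Math.}, 11:289--303, 1973.

\bibitem[Bourke and Lobbia(2023)]{bl23} J.~Bourke and G.~Lobbia. A skew
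approach to enrichment for Gray-categories. \emph{Adv. Math.}, 434, 2023.
arXiv:2212.12358.

\bibitem[Bourke and Lobbia(2026)]{bl26} J.~Bourke and G.~Lobbia. Semi-strict
4-categories as enriched categories. arXiv:2610.31448, 2026.

\bibitem[Bunk(2020)]{bunk} S.~Bunk. The $\R$-local homotopy theory of smooth
spaces. arXiv:2007.06039, 2020.

\bibitem[Bunk and Shahbazi(2023)]{bs} S.~Bunk and C.~S. Shahbazi. Higher
geometric structures on manifolds and the gauge theory of Deligne cohomology.
arXiv:2304.06633, 2023.

\bibitem[Bunk et~al.(2026)]{bmns} S.~Bunk, L.~Müller, J.~Nuiten and R.~J.
Szabo. Symmetries and higher-form connections in derived differential
geometry. arXiv:2602.03441, 2026.

\bibitem[Cheeger and Simons(1985)]{cs} J.~Cheeger and J.~Simons. Differential
characters and geometric invariants. In \emph{Geometry and Topology}, Lecture
Notes in Math. 1167, pages 50--80. Springer, 1985.

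\bibitem[Conduché(1984)]{conduche} D.~Conduché. Modules croisés généralisés de
longueur 2. \emph{J. Pure Appl. Algebra}, 34:155--178, 1984.

\bibitem[Demessie and Saemann(2014)]{ds} G.~A. Demessie and C.~Saemann. Higher
Poincaré lemma and integrability. arXiv:1406.5342, 2014.

\bibitem[Faria Martins and Picken(2011)]{fmp} J.~Faria Martins and R.~Picken.
The fundamental Gray 3-groupoid of a smooth manifold and local 3-dimensional
holonomy based on a 2-crossed module. \emph{Differential Geom. Appl.},
29:179--206, 2011.

\bibitem[Federer(1956)]{federer} H.~Federer. A study of function spaces by
spectral sequences. \emph{Trans. Amer. Math. Soc.}, 82:340--361, 1956.

\bibitem[Gastel(2018)]{gastel} A.~Gastel. Canonical gauges in higher gauge
theory. arXiv:1810.06278, 2018.

\bibitem[Gohla(2014)]{gohla} B.~Gohla. Mapping spaces of Gray-categories.
\emph{Theory Appl. Categ.}, 29:100--187, 2014. arXiv:1212.0496.

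\bibitem[Hinich(1997)]{hinich} V.~Hinich. Descent of Deligne groupoids.
\emph{Internat. Math. Res. Notices}, 1997(5):223--239, 1997.

\bibitem[Hochschild and Mostow(1962)]{hm} G.~Hochschild and G.~D. Mostow.
Cohomology of Lie groups. \emph{Illinois J. Math.}, 6:367--401, 1962.

\bibitem[Jur\v{c}o(2012)]{jurco} B.~Jur\v{c}o. From simplicial Lie algebras
and hypercrossed complexes to differential graded Lie algebras via 1-jets.
\emph{J. Geom. Phys.}, 62:2389--2400, 2012.

\bibitem[Kapovich and Millson(2017)]{km} M.~Kapovich and J.~J. Millson. On
representation varieties of 3-manifold groups. \emph{Geom. Topol.},
21:1931--1968, 2017.

\bibitem[Lurie(2009)]{htt} J.~Lurie. \emph{Higher Topos Theory}. Princeton
University Press, 2009.

\bibitem[Morton and Picken(2019)]{mp} J.~C. Morton and R.~Picken. 2-group
actions and moduli spaces of higher gauge theory. arXiv:1904.10865, 2019.

\bibitem[Nikolaus et~al.(2015)]{nss} T.~Nikolaus, U.~Schreiber and
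D.~Stevenson. Principal $\infty$-bundles: general theory. \emph{J. Homotopy
Relat. Struct.}, 10:749--801, 2015.

\bibitem[Quillen(1969)]{quillen} D.~Quillen. Rational homotopy theory.
\emph{Ann. of Math.}, 90:205--295, 1969.

\bibitem[Rezk(2016)]{rezk} C.~Rezk. Looijenga line bundles in complex analytic
elliptic cohomology. arXiv:1608.03548, 2016.

\bibitem[Saemann and Schmidt(2019)]{ss} C.~Saemann and L.~Schmidt. Towards an
M5-brane model II: metric string structures. arXiv:1908.08086, 2019.

\bibitem[Schommer-Pries(2011)]{sp} C.~Schommer-Pries. Central extensions of
smooth 2-groups and a finite-dimensional string 2-group. \emph{Geom. Topol.},
15:609--676, 2011.

\bibitem[Schreiber(2013)]{dcct} U.~Schreiber. Differential cohomology in a
cohesive $\infty$-topos. arXiv:1310.7930, 2013.

\bibitem[Schreiber and Waldorf(2011)]{sw} U.~Schreiber and K.~Waldorf. Smooth
functors vs.\ differential forms. \emph{Homology Homotopy Appl.}, 13:143--203,
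2011.

\bibitem[Sullivan(1977)]{sullivan} D.~Sullivan. Infinitesimal computations in
topology. \emph{Publ. Math. IHÉS}, 47:269--331, 1977.

\bibitem[Voronov(2009)]{voronov} T.~Voronov. On a non-Abelian Poincaré lemma.
arXiv:0905.0287, 2009.

\end{thebibliography}
\end{document}
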